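\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{exas}[equation]{Examples}
\newtheorem{que}[equation]{Question}

\def\C{\mathbb C}
\def\K{\mathbb K}
\def\N{\mathbb N}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cO{\mathcal O}
\def\fm{\mathfrak m}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\am}{\operatorname{am}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title{Bottom of spectra and amenable domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A non-amenable Riemannian covering $\pi\colon M_1\to M_0$ is known to raise the bottom of the spectrum if $\lambda_0(M_0)$ lies below the essential spectrum of $M_0$.
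For normal coverings with finitely generated complex linear or hyperbolic covering group, we replace this hypothesis by a necessary and sufficient one.
In fact, we determine $\lambda_0(M_1)-\lambda_0(M_0)$, up to a factor depending only on the group, from the domains in $M_0$ over which $\pi$ is amenable.
For arbitrary coverings, our criterion needs an algebraic assumption only over those ends of $M_0$ where the spectral hypothesis fails.
An example shows that this assumption cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

This article is about the question of which Riemannian coverings leave the bottom of the spectrum unchanged.
Throughout, $\pi\colon M_1\to M_0$ is a Riemannian covering of connected manifolds without boundary.
Neither completeness nor any curvature bound is assumed.
The covering is called \emph{amenable} if the monodromy action of $\pi_1(M_0)$ on a fiber has an invariant mean.
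By \cite{BMP1},
\begin{align}\label{geq}
  \lambda_0(M_1)\ge\lambda_0(M_0),\quad\text{with equality if $\pi$ is amenable.}
\end{align}

Brooks \cite{Br1} proved that equality forces amenability for the universal covering of a closed manifold.
Certain non-compact manifolds were treated by Brooks \cite{Br2} and by Roblin and Tapie \cite{RT}.
Ballmann, Matthiesen, and Polymerakis \cite[Theorem 1.3]{BMP2} obtained the same conclusion for all coverings of complete manifolds with Ricci curvature bounded from below and
\begin{align}\label{gap}
  \lambda_{\ess}(M_0)>\lambda_0(M_0).
\end{align}
Polymerakis \cite[Theorem 1.2]{Po1} showed that \eqref{gap} alone suffices.
In \cite[Theorem 1.1]{Po2}, he proved a variant in which the essential spectrum is that of a quotient of $M_0$.
Some hypothesis is needed, and Ballmann and Polymerakis \cite[Question 1.5]{BP} asked for a substitute for \eqref{gap} which is more general, or even necessary and sufficient.
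Our aim is to provide one.

Call a domain (a non-empty connected open set) $\Omega\subseteq M_0$ \emph{$\pi$-amenable} if some component of $\pi^{-1}(\Omega)$ is an amenable covering of $\Omega$.
If $\pi$ is normal with covering group $\Gamma$, this says that $\pi_1(\Omega)$ has amenable image in $\Gamma$.
Set
\begin{align}\label{lam}
  \lambda_{\am}(\pi)=\inf_\Omega\lambda_0(\Omega)
  \quad\text{and}\quad
  \lambda_\infty(\pi)=\sup_K\inf_{\Omega\cap K=\emptyset}\lambda_0(\Omega),
\end{align}
where $\Omega$ runs over the $\pi$-amenable domains, $K$ runs over the compact subsets of $M_0$, and $\inf\emptyset=\infty$.
Applying \eqref{geq} over $\Omega$, we find
\begin{align}\label{chain}
  \lambda_0(M_0)\le\lambda_0(M_1)\le\lambda_{\am}(\pi)\le\lambda_\infty(\pi)
  \quad\text{and}\quad
  \lambda_{\ess}(M_0)\le\lambda_\infty(\pi).
\end{align}

In Definition \ref{tame}, we introduce a class of groups which we call \emph{tame}.
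By Theorem \ref{groups}, it contains
\begin{itemize}
\item all finitely generated subgroups of $\GL_n(\C)$,
\item all discrete subgroups of $\GL_n(\C)$,
\item all word hyperbolic groups.
\end{itemize}
It is closed under subgroups, finite products, and extensions with amenable kernel.
We say that $\pi$ is \emph{tame over} an open set $E\subseteq M_0$ if there is a tame group $\Gamma$ such that every component of $\pi^{-1}(E)$ is a normal covering of its image whose covering group embeds into $\Gamma$.

\begin{thm}\label{main}
Suppose that the complement of some compact subset of $M_0$ is the disjoint union of open, possibly empty, sets $E$ and $E'$ such that $\pi$ is tame over $E$ and $\lambda_0(E')>\lambda_0(M_0)$.
Then
\begin{align*}
  \lambda_0(M_1)>\lambda_0(M_0)
\end{align*}
if and only if $\pi$ is non-amenable and $\lambda_\infty(\pi)>\lambda_0(M_0)$.
\end{thm}

Under \eqref{gap}, we may take $E=\emptyset$ for any covering, and $\lambda_\infty(\pi)>\lambda_0(M_0)$ holds by \eqref{chain}.
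This case is the theorem of \cite{BMP2} and \cite{Po1}.
If $\pi$ is normal with tame covering group, we may take $E=M_0$, so that nothing is required of $M_0$.
For these coverings, Theorem \ref{main} answers the question of Ballmann and Polymerakis with an equivalence.
It comes with an estimate whose constant does not involve the manifold.

\begin{thm}\label{quant}
For every tame group $\Gamma$, there is a constant $c_\Gamma>0$ such that
\begin{align*}
  c_\Gamma\big(\lambda_{\am}(\pi)-\lambda_0(M_0)\big)
  \le\lambda_0(M_1)-\lambda_0(M_0)
  \le\lambda_{\am}(\pi)-\lambda_0(M_0)
\end{align*}
for all normal Riemannian coverings $\pi\colon M_1\to M_0$ with covering group $\Gamma$.
For discrete subgroups of $\GL_n(\C)$, the constant depends only on $n$.
\end{thm}

Theorem \ref{quant} carries information for closed manifolds as well.
The \emph{analytic systole} $\Lambda(\Sigma)$ of a closed Riemannian surface $\Sigma$ with $\chi(\Sigma)<0$ is the infimum of the first Dirichlet eigenvalues of embedded discs, annuli, and M\"obius bands.
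Ballmann, Matthiesen, and Mondal \cite[Theorem 1.1]{BMM} proved that $\Lambda(\Sigma)>\lambda_0(\tilde\Sigma)$, where $\tilde\Sigma$ is the universal covering surface.
We obtain a reverse inequality.

\begin{cor}\label{systole}
There is an absolute constant $C$ such that $\Lambda(\Sigma)\le C\lambda_0(\tilde\Sigma)$ for all closed Riemannian surfaces $\Sigma$ with $\chi(\Sigma)<0$.
\end{cor}

\begin{exas}\label{exas}
1) In \cite[Section 1]{Br2} and \cite[Example 1.12]{BMP2}, non-amenable coverings preserve $\lambda_0$ because of an end with amenable fundamental group.
There we have $\lambda_\infty(\pi)=\lambda_0(M_0)$.
By Theorem \ref{main}, this equality explains all such examples with tame covering group.

2) Cut a closed orientable hyperbolic surface of genus three along a non-separating simple closed geodesic.
Glue copies $P_l$, $l\in\Z$, of the result into an infinite chain $M_0$.
Then $\lambda_0(M_0)=\lambda_{\ess}(M_0)=0$.
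For a normal covering with tame group $\Gamma$, we have $\lambda_0(M_1)=0$ if and only if there are arbitrarily long strings $P_l\cup\dots\cup P_{l+r}$ whose fundamental group has amenable image in $\Gamma$.

3) The same surface has a normal covering with the non-amenable group $\la a,t\mid ta^2t^{-1}=a^3\ra$ such that $\lambda_0(M_1)=0<\lambda_{\am}(\pi)$.
Hence tameness cannot be omitted from Theorems \ref{main} and \ref{quant}, not even for complete hyperbolic surfaces of bounded geometry.
\end{exas}

The arguments in \cite{BMP2,Po1,Po2} use the spectral hypothesis to keep mass of test functions over a compact part of $M_0$, or of a quotient of it.
We have no such compactness.
Instead, we view the square of a test function on $M_1$ as a family of measures on the fibers and draw a sample of fixed size from them.
Restricting to the region where the sample represents the measure well raises the Rayleigh quotient by a bounded factor only.
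The monodromy of this region is generated by elements which almost preserve the sample, and tameness says that such elements generate an amenable group.

Tameness is a strong form of uniform non-amenability; for the latter, see \cite{Os,BG}.
For linear groups, we establish it by contradiction, so that our constants are not effective.

\begin{que}
Does Theorem \ref{quant} hold for all countable subgroups of $\GL_n(\C)$, with a constant depending only on $n$?
\end{que}

{\bf Outline of the article.}
Section \ref{secpre} recalls the spectral facts we need and defines tame groups.
The sampling argument is carried out in Section \ref{secloc}.
Linear and hyperbolic groups are treated in Section \ref{secgro}.
In Section \ref{secfin}, we prove Theorems \ref{main} and \ref{quant} for Schr\"odinger operators, the former in an equivariant version which also extends \cite[Theorem 1.1]{Po2}.
That section ends with the proofs of Corollary \ref{systole} and of the claims in Examples \ref{exas}.

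\section{Preliminaries}
\label{secpre}

We fix a Schr\"odinger operator $S=\Delta+V$ on $M_0$ with smooth potential, bounded from below on $C^\infty_c(M_0)$.
Covering spaces carry the lifted operator, and $V$ is suppressed from the notation.
For an open subset $U$ of $M_0$ or of a covering space, let
\begin{align*}
  \lambda_0(U)=\inf\frac{\int(|\nabla f|^2+Vf^2)}{\int f^2},
\end{align*}
where $f\ne0$ runs over the Lipschitz or, equivalently, the smooth functions with compact support in $U$.
This is also the infimum of $\lambda_0$ over the components of $U$.
We have $\lambda_{\ess}(M_0)=\sup_K\lambda_0(M_0\setminus K)$ with $K$ compact.
Formulas \eqref{geq}, \eqref{lam}, and \eqref{chain} apply to $S$ without change.

\subsection{Renormalization and pushdown}
For a smooth positive function $\vf$ on $M_0$, whose lifts are denoted by the same letter, put
\begin{align*}
  R_\vf(f)=\frac{\int|\nabla f|^2\vf^2}{\int f^2\vf^2}
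  \quad\text{and}\quad
  \lambda_\vf(U)=\inf R_\vf(f),
\end{align*}
with $f$ as above.
The equation $S\vf=\lambda_0(M_0)\vf$ has a positive solution on $M_0$, and for such a solution
\begin{align}\label{renorm}
  \lambda_\vf(U)=\lambda_0(U)-\lambda_0(M_0).
\end{align}
This device goes back to \cite{Br2,Su}; see \cite[Section 2.1 and Theorem 3.1]{BP} for the present generality.

The \emph{pushdown} \cite{BMP1} of a compactly supported Lipschitz function $f\ne0$ on $M_1$ is $h(z)=(\sum_{\pi(y)=z}f(y)^2)^{1/2}$.
It is Lipschitz with compact support, and the Cauchy--Schwarz inequality gives
\begin{align}\label{push}
  R_\vf(h)\le R_\vf(f).
\end{align}

\subsection{Disconnected coverings}
The following results originate in \cite{BMP1} and \cite{Po1}, respectively.
For this form, see \cite[Theorem 2.9 and Corollary 2.11]{Po2}.

\begin{thm}\label{known}
Let $p\colon N\to M_0$ be a Riemannian covering, where $N$ has at most countably many components.
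If $p$ is amenable, then $\lambda_0(N)=\lambda_0(M_0)$.
If not, then every compact subset of $M_0$ lies in the interior of a compact, smoothly bounded set $D$ for which there is a constant $C$ with
\begin{align*}
  \int_{p^{-1}(D)}f^2\le C\int_{p^{-1}(D)}|\nabla f|^2
  \quad\text{for all $f\in C^\infty_c(N)$.}
\end{align*}
\end{thm}

\subsection{Sampling}
The \emph{VC-dimension} of a family $\cC$ of subsets of a set $X$ is the supremum of the cardinalities of the finite sets $Y\subseteq X$ all of whose subsets have the form $A\cap Y$ with $A\in\cC$.
Finiteness of the VC-dimension is preserved when finitely many families are united and when intersections of a bounded number of members are added.
Families defined by one first order formula in a real closed field, or in an algebraically closed field with a non-trivial valuation, have finite VC-dimension.
See \cite[Chapters 2 and 6, Appendix A]{Si} for these facts.

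For finitely supported probability measures $\mu,\nu$ on $X$ and $x\in X^k$, write
\begin{align*}
  \|\mu-\nu\|_\cC=\sup_{A\in\cC}|\mu(A)-\nu(A)|
  \quad\text{and}\quad
  \nu_x=\frac1k(\delta_{x_1}+\dots+\delta_{x_k}).
\end{align*}

\begin{thm}[Vapnik--Chervonenkis \cite{VC}]\label{vc}
For all $v\in\N$ and $\eta>0$, there is an integer $k=k(v,\eta)\ge1$ such that
\begin{align*}
  \mu^{\otimes k}\{x\in X^k\mid\|\mu-\nu_x\|_\cC\le\eta\}\ge1/2
\end{align*}
whenever $\cC$ has VC-dimension at most $v$ and $\mu$ is a finitely supported probability measure.
\end{thm}

\begin{dfn}\label{tame}
A countable group $\Gamma$ is \emph{$(v,\ve)$-tame} if there is a non-empty family $\cC$ of subsets of $\Gamma$, invariant under left translations and of VC-dimension at most $v$, such that
\begin{align*}
  U(\mu)=\{\gamma\in\Gamma\mid\|\gamma\mu-\mu\|_\cC<\ve\}
\end{align*}
generates an amenable subgroup for every finitely supported probability measure $\mu$ on $\Gamma$.
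It is \emph{tame} if this holds for some $v\in\N$ and $\ve>0$.
\end{dfn}

Subgroups of a $(v,\ve)$-tame group are $(v,\ve)$-tame, as one sees by intersecting the members of $\cC$ with the subgroup.
Taking preimages, we get the same for countable groups which map to a $(v,\ve)$-tame group with amenable kernel.
For the product of two tame groups, the preimages of both families together show tameness.

\section{Localization inequality}
\label{secloc}

The next lemma is the main step of the article.
Equivariant maps to the unit sphere of $\ell^2(\Gamma)$, together with a Margulis lemma there, also appear in the study of spherical volume \cite{So}.
The use of Theorem \ref{vc} for measures on groups is familiar from model theory \cite{CS}.

\begin{lem}\label{local}
Let $p\colon N_1\to N_0$ be a normal Riemannian covering of connected manifolds with $(v,\ve)$-tame covering group $\Gamma$, and let $\vf>0$ be a smooth function on $N_0$.
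Then, for each non-zero $f\in C^\infty_c(N_1)$, there is a $p$-amenable domain $\Omega\subseteq N_0$ with
\begin{align*}
  \lambda_\vf(\Omega)\le C_{v,\ve}R_\vf(f),
  \quad\text{where}\quad
  C_{v,\ve}=4k(v,\ve/4)+64/\ve^2.
\end{align*}
\end{lem}

\begin{proof}
Let $\cC$ be as in Definition \ref{tame} and $k=k(v,\ve/4)$.
Define
\begin{align*}
  F\colon N_1\to\ell^2(\Gamma),\quad F(y)(\gamma)=f(\gamma^{-1}y).
\end{align*}
Locally, $F$ is a smooth map with finitely many non-zero coordinates.
It is equivariant with respect to the left regular representation.
Hence $g=\|F\|$ and $\|\nabla F\|^2=\sum_\gamma|\nabla F(\cdot)(\gamma)|^2$ descend to $N_0$, and
\begin{align}\label{unfold}
  \int_{N_0}g^2\vf^2=\int_{N_1}f^2\vf^2,\qquad
  \int_{N_0}\|\nabla F\|^2\vf^2=\int_{N_1}|\nabla f|^2\vf^2.
\end{align}
On $\{g>0\}$, let $u=F/g$.
Since $\la u,\nabla u\ra=0$, we have
\begin{align}\label{polar}
  \|\nabla F\|^2=|\nabla g|^2+g^2\|\nabla u\|^2.
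\end{align}
The squares $\mu_y=u(y)^2$ are finitely supported probability measures on $\Gamma$.
They satisfy $\mu_{\gamma y}=\gamma\mu_y$ and, by the Cauchy--Schwarz inequality,
\begin{align}\label{hell}
  \|\mu_y-\mu_{y'}\|_\cC\le\tfrac12\|\mu_y-\mu_{y'}\|_{\ell^1}\le\|u(y)-u(y')\|.
\end{align}

Let $\theta$ be equal to $1$ on $[0,\ve/4]$, equal to $0$ on $[\ve/2,\infty)$, and affine in between.
For $x\in\Gamma^k$, define functions on $\{g>0\}\subseteq N_1$ by
\begin{align*}
  w_x(y)=\prod_{i=1}^ku(y)(x_i),\qquad
  \theta_x(y)=\theta(\|\mu_y-\nu_x\|_\cC),\qquad
  f_x=gw_x\theta_x,
\end{align*}
and extend $f_x$ by zero.
By \eqref{hell}, $w_x\theta_x$ is a bounded Lipschitz function of the unit vector $u$.
Its positively homogeneous extension of degree one is Lipschitz, and $f_x$ is the composition of this extension with $F$.
Thus $f_x$ is locally Lipschitz on $N_1$, and $\nabla f_x=0$ almost everywhere on $\{g=0\}$.

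Since $w_x(y)^2=\mu_y^{\otimes k}(x)$, Theorem \ref{vc} yields
\begin{align}\label{mass}
  g^2/2\le\sum_xf_x^2\le g^2.
\end{align}
The $w_x$ are the coordinates of the unit vector $u^{\otimes k}$.
Therefore $\sum w_x^2=1$, $\sum w_x\nabla w_x=0$, and $\sum|\nabla w_x|^2=k\|\nabla u\|^2$.
Moreover, $|\nabla\theta_x|\le4\|\nabla u\|/\ve$ by \eqref{hell}.
With \eqref{polar}, we obtain almost everywhere
\begin{equation}\label{energy}
\begin{split}
  \sum_x|\nabla f_x|^2
  &\le2\sum_x|\nabla(gw_x)|^2+2g^2\sum_xw_x^2|\nabla\theta_x|^2\\
  &\le2|\nabla g|^2+(2k+32/\ve^2)g^2\|\nabla u\|^2\\
  &\le\tfrac12C_{v,\ve}\|\nabla F\|^2.
\end{split}
\end{equation}

The diagonal action of $\Gamma$ on $\Gamma^k$ is free, and $T=\{x\mid x_1=1\}$ meets each orbit once.
Since $f_{\gamma x}(y)=f_x(\gamma^{-1}y)$, we have
\begin{align*}
  \int_{N_0}\sum_{x\in\Gamma^k}f_x^2\vf^2=\sum_{x\in T}\int_{N_1}f_x^2\vf^2,
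\end{align*}
and likewise for the gradients.
Hence \eqref{unfold}, \eqref{mass}, and \eqref{energy} imply
\begin{align*}
  \sum_{x\in T}\int_{N_1}|\nabla f_x|^2\vf^2
  \le C_{v,\ve}R_\vf(f)\sum_{x\in T}\int_{N_1}f_x^2\vf^2,
\end{align*}
where the last sum is positive and finite.
We may therefore fix an $x\in T$ with $f_x\ne0$ and $R_\vf(f_x)\le C_{v,\ve}R_\vf(f)$.
The support of $f_x$ is compact, because $x_1=1$ implies $|f_x|\le|f|$.

Let $W=\{f_x\ne0\}$, and let $H$ be the amenable group generated by $U(\nu_x)$.
If $y$ and $\gamma y$ both lie in $W$, then the invariance of $\cC$ gives
\begin{align*}
  \|\gamma\nu_x-\nu_x\|_\cC\le\|\nu_x-\mu_y\|_\cC+\|\mu_{\gamma y}-\nu_x\|_\cC<\ve,
\end{align*}
so that $\gamma\in H$.
Consequently, $p^{-1}(p(W))$ is the disjoint union of the open sets $\gamma HW$, where $\gamma H\in\Gamma/H$.
The stabilizer of any component of $p^{-1}(p(W))$ thus lies in a conjugate of $H$.
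It follows that all components of $p(W)$ are $p$-amenable.

The pushdown $h$ of $f_x$ is positive precisely on $p(W)$.
By \eqref{push}, some component $\Omega$ of $p(W)$ satisfies
\begin{align*}
  \int_\Omega|\nabla h|^2\vf^2\le R_\vf(f_x)\int_\Omega h^2\vf^2.
\end{align*}
For $s>0$, the restriction of $\max\{h-s,0\}$ to $\Omega$ has compact support in $\Omega$.
Letting $s\to0$, we arrive at $\lambda_\vf(\Omega)\le R_\vf(f_x)$.
\end{proof}

\section{Linear and hyperbolic groups}
\label{secgro}

\begin{thm}\label{groups}
\begin{enumerate}
\item Finitely generated subgroups of $\GL_n(\C)$ are tame.
\item Discrete subgroups of $\GL_n(\C)$ are $(v,\ve)$-tame, where $v$ and $\ve$ depend only on $n$.
\item Word hyperbolic groups are tame.
\end{enumerate}
\end{thm}

\subsection{Invariant measures on flag varieties}
Let $\K$ be an algebraically closed field and $D\subseteq\K$ be a subset containing $0$.
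We equip each variety over $\K$ with the $\sigma$-algebra generated by the sets $\{z\in Z\mid h(z)\in D\}$, where $Z$ is a Zariski open subset and $h$ is regular on $Z$.
Probability measures on this $\sigma$-algebra will be called \emph{$D$-measures}.
A map is measurable if it is a morphism on each piece of a finite partition into locally closed subvarieties.
If $D$ is the closed unit disc in $\C$, then $D$-measures are just Borel probability measures.
We denote the variety of complete flags in $\K^n$ by $\cF(\K^n)$.

Let $\cO$ be a valuation ring of $\K$ with maximal ideal $\fm$.
The residue field $\bar\K$ is algebraically closed.
Let $\bar D\subseteq\bar\K$ be a subset containing $0$, with preimage $D'\subseteq\cO$.
Intersecting subspaces with $\cO^n$ and reducing modulo $\fm$ defines a $\GL_n(\cO)$-equivariant map
\begin{align}\label{reduce}
  \cF(\K^n)\to\cF(\bar\K^n).
\end{align}
The preimage of a standard affine chart $\bar\K^N$ is the part $\cO^N$ of the corresponding chart over $\K$, and there the map reduces coordinates.
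For polynomials $P,Q$ over $\cO$, the preimage of $\{\bar Q\ne0,\ \bar P/\bar Q\in\bar D\}$ is therefore $\cO^N\cap\{Q\notin\fm,\ P/Q\in D'\}$.
Hence \eqref{reduce} pushes $D$-measures to $\bar D$-measures, provided that $\cO$, $\fm$, and $D'$ are measurable subsets of $\K$.

We will also use Shirshov's theorem \cite[Chapter 2]{KR} in the following form.
There is an $\ell=\ell(n)$ such that finitely many $n\times n$ matrices over $\K$ generate an $\cO$-algebra which is a finite $\cO$-module, as soon as all words of length at most $\ell$ in them are integral over $\cO$.
Applied to $\cO^n$, such an algebra spans a finitely generated torsion-free, hence free, $\cO$-module of rank $n$.
With the Cayley--Hamilton theorem, this gives the next statement.

\begin{lem}\label{shirshov}
Let $a,b\in\GL_n(\K)$.
If $\cO$ contains the eigenvalues of all words of length at most $\ell$ in $a^{\pm1},b^{\pm1}$, then $\la a,b\ra$ is conjugate into $\GL_n(\cO)$. \qed
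\end{lem}

The middle part of the following proof adapts an argument of Furstenberg \cite{Fu}.

\begin{lem}\label{eigen}
Let $D$ be a valuation ring of $\K$, or let $D$ be the closed unit disc in $\K=\C$.
Let $\rho\colon F\to\GL_n(\K)$ be a representation of a free group of rank two which preserves a $D$-measure on $\cF(\K^n)$.
Then $F$ has a free subgroup $F'$ of rank two such that all eigenvalues of all elements of $\rho(F')$ lie in $D$.
\end{lem}

\begin{proof}
We use induction on $n$, for all pairs $(\K,D)$ simultaneously.
Valuations are written multiplicatively, so that $D=\{|\cdot|\le1\}$ in both cases.
Passing to a subgroup of $[F,F]$, we may assume that $\rho(F)\subseteq\SL_n(\K)$.
This settles the case $n=1$.
We may also assume that some eigenvalue lies outside $D$.

We first reduce to the situation where some $g\in\rho(F)$ has an eigenvalue $t$ with
\begin{align}\label{cofinal}
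  t\notin D\quad\text{and}\quad\K=\bigcup\nolimits_{l\ge0}t^lD.
\end{align}
For the disc, there is nothing to do.
For a valuation ring, let $t$ have maximal absolute value among the eigenvalues of the words of length at most $\ell$ in the generators and their inverses.
Then $t\notin D$, by Lemma \ref{shirshov} and since $D$ is integrally closed.
The ring $\cO=\bigcup t^lD$ is a valuation ring with maximal ideal $\fm=\bigcap t^{-l}D$.
By Lemma \ref{shirshov}, we have $\rho(F)\subseteq\SL_n(\cO)$ after a conjugation.
Now $\bar D=D/\fm$ is a valuation ring of $\bar\K=\cO/\fm$ with preimage $D$.
By \eqref{reduce}, the reduction $\bar\rho$ preserves a $\bar D$-measure on flags.
An eigenvalue of $\rho(\gamma)$ lies in $D$ exactly if its reduction lies in $\bar D$.
Thus we may replace $\rho$ by $\bar\rho$, and then \eqref{cofinal} holds.

Order the eigenvalues of $g$ so that $|t_1|\ge\dots\ge|t_n|$, and let $q=|t_r/t_{r+1}|$ be the largest ratio of consecutive ones.
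Since $\det g=1$, we have $q^{n-1}\ge|t|$.
Hence $q>1$, and every absolute value is exceeded by a power of $q$.
Write $\K^n=W_+\oplus W_-$, where $W_+$ and $W_-$ are the sums of the generalized eigenspaces for $t_1,\dots,t_r$ and $t_{r+1},\dots,t_n$, respectively.
Choose bases in which the Jordan blocks of $g$ have the form $t_i(1+J)$, with $J$ the standard nilpotent block, and use the associated maximum norms.
For a valuation ring, $1+J$ is an isometry.
Thus the function $\psi[w]=\|w_+\|/\|w_-\|$, defined on the complement of $\mathbb P(W_+)\cup\mathbb P(W_-)$ in $\mathbb P(\K^n)$, satisfies
\begin{align*}
  \psi\circ g\ge q\psi.
\end{align*}
For the disc, the same holds after rescaling the bases to make $J$ small and decreasing $q>1$ slightly.
Each of the measurable sets $\{q^{-l}\le\psi\le q^l\}$ therefore has infinitely many disjoint translates under powers of $g$.
So it is a null set for the invariant measure induced on $\mathbb P(\K^n)$.
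These sets exhaust the domain of $\psi$, and hence the measure is carried by $\mathbb P(W_+)\cup\mathbb P(W_-)$.

Consider the projective subspaces of smallest dimension among those of positive measure.
They are proper subspaces, and any two of them meet in a null set.
Hence their measures attain a maximum, and they do so at finitely many subspaces, which are permuted by $F$.
A subgroup of finite index in $F$ thus preserves a subspace $0\ne W\ne\K^n$.
A flag in $\K^n$ induces flags in $W$ and $\K^n/W$, equivariantly and by piecewise morphisms.
We finish by applying the induction hypothesis first to $W$ and then to $\K^n/W$.
\end{proof}

\subsection{Linear groups}
The following choice of absolute values is standard; compare \cite{AS}.

\begin{lem}\label{places}
Let $A\subseteq\C$ be a finitely generated ring.
There are finitely many non-trivial absolute values $|\cdot|_i$ on $\C$, each either non-archimedean or the usual one composed with an automorphism of $\C$, with the following property.
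For any $B$, only finitely many $a\in A$ satisfy $|a|_i\le1$ for all non-archimedean $i$ and $|a|_i\le B$ for all archimedean $i$.
\end{lem}

\begin{proof}
By Noether normalization, there are an integer $m\ge1$ and algebraically independent $t_1,\dots,t_r\in A[1/m]$ such that $A[1/m]$ is integral over $A_0=\Z[1/m][t_1,\dots,t_r]$.
Let $L\supseteq L_0$ be the fields of fractions.
On $L_0$, take the usual absolute value, the $p$-adic Gauss norms for the primes $p$ dividing $m$, and, if $r>0$, the absolute value $e^{\deg}$.
Extend each of them to $\C$, the first one in the usual way.
Extend each of the finitely many $L_0$-embeddings $\sigma\colon L\to\C$ to an automorphism of $\C$, and form all compositions $|\sigma(\cdot)|$.

For $a$ as in the statement, the coefficients of $\prod_\sigma(X-\sigma a)$ belong to the integrally closed ring $A_0$.
They are constant, are $p$-integral for $p\mid m$, and are bounded in terms of $B$ and $[L:L_0]$.
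So they are bounded integers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{groups}(1) and (2)]
In the first case, the given group $\Gamma$ lies in $\GL_n(A)$ for a finitely generated ring $A$, and we use the absolute values from Lemma \ref{places}.
In the second case, we use only the usual absolute value.
Let $\cC_j$ consist of the intersections of at most $j$ sets of the form
\begin{align}\label{semi}
  \{g\in\GL_n(\C)\mid|P(g)|_i\le|Q(g)|_i\},
\end{align}
where $P$ and $Q$ are complex polynomials of degree at most $j$ in the matrix entries.
The family $\cC_j$ is left invariant and has finite VC-dimension.

Suppose that the assertion fails.
Then there are groups $\Gamma_j$, equal to $\Gamma$ in the first case and discrete in the second, and finitely supported probability measures $\mu_j$ on $\Gamma_j$ such that
\begin{align*}
  U_j=\{\gamma\in\Gamma_j\mid\|\gamma\mu_j-\mu_j\|_{\cC_j}<1/j\}
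\end{align*}
generates a non-amenable group for every $j$.
Fix a non-principal ultrafilter $\omega$ on $\N$.
The ultrapower $\K=\C^\omega$ is algebraically closed of characteristic zero.
The $|\cdot|_i$ extend to $\K$, with values in the ultrapower of the reals.
Put $D_i=\{a\in\K\mid|a|_i\le1\}$ and $U=\prod_\omega U_j\subseteq\GL_n(\K)$.

The rule $\mu(\prod_\omega A_j)=\lim_\omega\mu_j(A_j)$ extends to a countably additive probability measure on $\GL_n(\K)$, the Loeb measure \cite{Lo}.
Left translation by an element of $U$ preserves the measure of any finite intersection of sets as in \eqref{semi}, now with $P$ and $Q$ over $\K$.
By the uniqueness theorem for measures, it preserves $\mu$ on the $\sigma$-algebra which these sets generate.
Pushing $\mu$ forward by an orbit map, we see that $\la U\ra$ preserves a $D_i$-measure on $\cF(\K^n)$, for each $i$.

If $\la U\ra$ were virtually solvable, it would preserve a finite non-empty set of flags, by the Lie--Kolchin theorem.
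By \L o\'s's theorem, the same would hold for $U_j$ for $\omega$-almost all $j$.
Then $\la U_j\ra$ would be virtually solvable, hence amenable.
Therefore $\la U\ra$ contains a free group $F$ of rank two, by the Tits alternative in characteristic zero \cite[Theorem 1]{Ti}.

We now shrink $F$ for one $i$ after the other, keeping it free of rank two.
For non-archimedean $i$, the set $D_i$ is a valuation ring, and Lemma \ref{eigen} lets us assume that all eigenvalues of $F$ lie in $D_i$.
For archimedean $i$, consider the valuation ring $\cO=\bigcup_{l\ge1}lD_i$.
Its maximal ideal is $\bigcap l^{-1}D_i$, its residue field is $\C$, and the preimage of the closed unit disc is $\bigcap(1+1/l)D_i$.
All three sets are measurable with respect to $D_i$.
In particular, $D_i$-measures restrict to $\cO$-measures.
By Lemmas \ref{eigen} and \ref{shirshov}, we may assume that $hFh^{-1}\subseteq\GL_n(\cO)$ for some $h\in\GL_n(\K)$.
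By \eqref{reduce}, the reduction $\rho_i\colon F\to\GL_n(\C)$ of this conjugate preserves a Borel probability measure on flags.
Using Lemma \ref{eigen} again, we may assume that all eigenvalues of $\rho_i(F)$ have modulus at most one.

By Burnside's theorem, an irreducible matrix group over an algebraically closed field contains a basis of the matrix algebra.
Since the trace form is non-degenerate, such a group is finite if it has only finitely many traces.
Over $\C$, it is relatively compact if its traces are bounded.

In the first case, the traces of the elements of $F$ lie in $A^\omega$.
Their absolute values are at most $1$ for non-archimedean $i$ and at most $n+1$ for archimedean $i$.
By Lemma \ref{places} and \L o\'s's theorem, they form a finite set.
By Newton's identities, so do the eigenvalues.
Hence $F$ has finite image on each composition factor of $\K^n$.
Then $F$ is virtually unipotent, which is absurd.

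In the second case, write $\rho=\rho_i$ in block triangular form with irreducible diagonal blocks.
The block diagonal part of $\rho(F)$ is relatively compact.
By the Zassenhaus lemma \cite[Theorem 8.16]{Ra}, there is an open neighborhood $Z$ of the identity in $\GL_n(\C)$ whose intersection with any discrete subgroup lies in a connected nilpotent Lie subgroup.
Let $a=(a_j)$ and $b=(b_j)$ be free generators of $F$, with $a_j,b_j\in\Gamma_j$.
For some $l\ge1$, the block diagonal parts of $\rho(a^l)$ and $\rho(b^l)$ lie in $Z$.
Conjugation by a suitable block scalar matrix makes their other blocks as small as we like.
After changing $h=(h_j)$ accordingly, we have $\rho(a^l),\rho(b^l)\in Z$.
Then $h_ja_j^lh_j^{-1}$ and $h_jb_j^lh_j^{-1}$ lie in $Z\cap h_j\Gamma_jh_j^{-1}$ for $\omega$-almost all $j$, and so they generate a nilpotent group of class at most $2n^2$.
Hence $\la a^l,b^l\ra$ is nilpotent, a contradiction.
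\end{proof}

\subsection{Hyperbolic groups}
Let $\Gamma$ be word hyperbolic with Cayley graph $X$, and let $(y|z)_o$ denote the Gromov product.
Fix an integer $\delta\ge1$ such that
\begin{align*}
  (y|z)_o\ge\min\{(y|w)_o,(w|z)_o\}-\delta
  \quad\text{and}\quad
  d(o,[y,z])\le(y|z)_o+4\delta
\end{align*}
for all points and geodesic segments in $X$.
Let $\cC$ be the left invariant family of half-spaces
\begin{align*}
  H(p,q)=\{z\in\Gamma\mid d(z,q)\le d(z,p)\},\qquad p,q\in\Gamma.
\end{align*}
The next proof combines a center of mass argument (compare \cite{CDV}) with types in the style of Cannon's cone types.

\begin{lem}\label{half}
The VC-dimension of $\cC$ is finite.
\end{lem}

\begin{proof}
We claim that there is a number $N$ with the following property.
For any finite non-empty $Y\subseteq\Gamma$, there is a list of at most $N$ functions $\psi\colon Y'\to\Z$, with $Y'\subseteq Y$ and $\#Y'\ge\#Y/4$, such that for each $p\in\Gamma$ one of the differences $d(p,\cdot)-\psi$ is constant on its domain $Y'$.

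Choose $o\in\Gamma$ minimizing $\sum_{y\in Y}d(o,y)$, and let $Y_p=\{y\in Y\mid(p|y)_o\le3\delta\}$.
If $Y_p\ne Y$, then there is a vertex $o'\in[o,p]$ at distance $3\delta$ from $o$.
For $y\notin Y_p$, we have $(o'|y)_o\ge2\delta$, that is, $d(o',y)\le d(o,y)-\delta$.
For $y\in Y_p$, we have $d(o',y)\le d(o,y)+3\delta$.
The choice of $o$ thus implies that $\#Y_p\ge\#Y/4$ for all $p$.

Let $B$ be the set of vertices at distance at most $10\delta$ from $o$.
The \emph{type} of $p$ is the function $\tau(b)=d(p,b)-d(p,o)$ on $B$.
There are at most $N=(20\delta+1)^{\#B}$ types.
Suppose that $p$ and $p'$ have the same type $\tau$ and that $y\in Y_{p'}$.
If $(p|y)_o\ge6\delta$, then the vertex $b\in[o,p]$ at distance $6\delta$ from $o$ satisfies $(p'|b)_o=(p|b)_o=6\delta$.
This gives $(p'|y)_o\ge4\delta$, which is false.
Therefore $[p,y]$ meets $B$, and
\begin{align*}
  d(p,y)-d(p,o)=\min_{b\in B}\{\tau(b)+d(b,y)\}.
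\end{align*}
Choosing one $p'$ of each type which occurs, we obtain the claim.

Now let $\#Y=k$.
Apply the claim to $Y$ and then to each $Y'$.
This yields at most $N^2$ functions, on subsets of $Y$ with at least $k/16$ elements, such that each $d(q,\cdot)-d(p,\cdot)$ agrees with one of them up to a constant.
On the domain of that function, $H(p,q)$ is one of at most $k+1$ sublevel sets.
Hence $\cC$ cuts out at most $N^2(k+1)2^{15k/16}$ subsets of $Y$.
For large $k$, this is less than $2^k$.
\end{proof}

We need a uniform ping-pong statement, which goes back to Koubi \cite{Ko} and to Arzhantseva and Lysenok \cite{AL}.
We quote it from Legaspi and Steenbock \cite[Section 1.5, Theorem 1.20]{LS}, applied to the action on $X$ with $\kappa=\delta$.

\begin{thm}\label{ping}
There is an integer $c=c(X,\delta)$ with the following property.
Let $U\subseteq\Gamma$ be finite and symmetric, with $\la U\ra$ not virtually cyclic and $\inf_{o\in X}\max_{g\in U}d(o,go)>10^4\delta$.
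Then there are $a,b\in U^c$ and $o\in X$ such that $a^{\pm1},b^{\pm1}$ are four different elements, any two $g\ne g'$ of which satisfy
\begin{align*}
  (go|g'o)_o<\tfrac12\min\{d(o,go),d(o,g'o)\}-250\delta.
\end{align*}
\end{thm}

\begin{proof}[Proof of Theorem \ref{groups}(3)]
Choose $l$ such that, for each $o\in X$, fewer than $l$ elements of $\Gamma$ move $o$ by at most $10^4\delta+1$.
Let $\ve=1/(2cl)$.
Suppose that $U(\mu)$ generates a non-amenable group for some $\mu$.
Then so does a finite symmetric subset $U\subseteq U(\mu)$ containing $1$.
Since $\la U\ra$ is infinite, we have $\#U^l>l$, and Theorem \ref{ping} applies to $U^l$.
Move the resulting point $o$ to a nearest vertex.
The inequality in Theorem \ref{ping} then still holds with $\delta$ in place of $250\delta$.

Points $z$ of $H_g=H(o,go)$ satisfy $(z|go)_o\ge d(o,go)/2$.
By hyperbolicity, the four sets $H_g$ with $g\in\{a^{\pm1},b^{\pm1}\}$ are therefore pairwise disjoint.
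On the other hand, $H_g\cup gH_{g^{-1}}=\Gamma$ and $\|g\mu-\mu\|_\cC<cl\ve=1/2$.
Hence $\mu(H_g)+\mu(H_{g^{-1}})>1/2$ for $g=a$ and for $g=b$, which is impossible.
Together with Lemma \ref{half}, this proves that $\Gamma$ is tame.
\end{proof}

\section{Application to Riemannian coverings}
\label{secfin}

Let $\pi$ and $S=\Delta+V$ be as in Section \ref{secpre}, and let $\vf$ be a positive solution of $S\vf=\lambda_0(M_0)\vf$.
Let $G$ be a group of isometries of $M_0$ which preserves $V$ and acts properly discontinuously.
We consider the covering
\begin{align*}
  \pi_G\colon G\times M_1\to M_0,\quad\pi_G(g,y)=g\pi(y).
\end{align*}

\begin{thm}\label{mains}
Suppose that, for some compact set $K$, the complement $M_0\setminus GK$ is the disjoint union of open sets $E$ and $E'$ such that $\pi$ is tame over $E$ and $\lambda_0(E')>\lambda_0(M_0)$.
Then $\lambda_0(M_1)>\lambda_0(M_0)$ if and only if $\pi_G$ is non-amenable and $\lambda_\infty(\pi)>\lambda_0(M_0)$.
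\end{thm}

Theorem \ref{main} is the case where $G$ is trivial and $V=0$.
For free actions, amenability of $\pi_G$ is the relative amenability of \cite{Po2}, and the case $E=\emptyset$ recovers \cite[Theorem 1.1]{Po2}.
Up to \eqref{escape}, the proof follows that article and \cite[Lemma 4.5]{BMP2}.

\begin{proof}[Proof of Theorem \ref{mains}]
Each component of $G\times M_1$, with the lifted operator, is a copy of $M_1$.
If $\pi_G$ is amenable, then $\lambda_0(M_1)=\lambda_0(M_0)$ by Theorem \ref{known}.
If $\lambda_\infty(\pi)=\lambda_0(M_0)$, the same equality follows from \eqref{chain}.

Conversely, assume that $\lambda_0(M_1)=\lambda_0(M_0)$ and that $\pi_G$ is non-amenable.
We show that $\lambda_\infty(\pi)=\lambda_0(M_0)$.
Let $L\supseteq K$ be compact, and let $D$ be the compact neighborhood of $L$ which Theorem \ref{known} provides for $\pi_G$.
Restricting to single components of $G\times M_1$, we get
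\begin{align*}
  \int_{\pi^{-1}(gD)}f^2\le C\int_{\pi^{-1}(gD)}|\nabla f|^2
  \quad\text{for all $g\in G$ and $f\in C^\infty_c(M_1)$.}
\end{align*}
The functions $\vf\circ g$ are positive solutions of one elliptic equation.
By the local Harnack inequality, $\max_{gD}\vf/\min_{gD}\vf$ is bounded independently of $g$.
Since the sets $gD$ have bounded overlap, summation over $G$ gives
\begin{align}\label{hardy}
  \int_{\pi^{-1}(GD)}f^2\vf^2\le C'\int_{M_1}|\nabla f|^2\vf^2.
\end{align}

By \eqref{renorm}, there are $f_j\in C^\infty_c(M_1)$ with $\int f_j^2\vf^2=1$ and $R_\vf(f_j)\to0$.
Take a smooth $\chi_0\colon M_0\to[0,1]$ which vanishes near $L$ and equals $1$ outside $D$, and let $\chi=\min_{g\in G}\chi_0\circ g\circ\pi$.
Then $\chi$ has bounded gradient, vanishes near $\pi^{-1}(GL)$, and equals $1$ outside $\pi^{-1}(GD)$.
By \eqref{hardy}, we have $\int\chi^2f_j^2\vf^2\to1$ and
\begin{align*}
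  \int|\nabla(\chi f_j)|^2\vf^2\le2\big(1+C'\|\nabla\chi\|_\infty^2\big)R_\vf(f_j)\to0.
\end{align*}
Thus
\begin{align}\label{escape}
  \lambda_\vf\big(\pi^{-1}(M_0\setminus GL)\big)=0.
\end{align}

Now \eqref{geq} and \eqref{renorm} give $\lambda_\vf(\pi^{-1}(E'))\ge\lambda_0(E')-\lambda_0(M_0)>0$.
Hence $\pi^{-1}(E\setminus GL)$ has components $N_1$ with arbitrarily small $\lambda_\vf(N_1)$.
Each of them is a normal covering of $\pi(N_1)$.
Its covering group is the stabilizer of $N_1$ in the covering group of the ambient component of $\pi^{-1}(E)$.
All these groups embed into one tame group, so they are $(v,\ve)$-tame with the same $v$ and $\ve$.
Lemma \ref{local} now produces $\pi$-amenable domains $\Omega\subseteq M_0\setminus L$ for which $\lambda_\vf(\Omega)=\lambda_0(\Omega)-\lambda_0(M_0)$ is arbitrarily small.
As $L\supseteq K$ was arbitrary, $\lambda_\infty(\pi)=\lambda_0(M_0)$.
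\end{proof}

\begin{proof}[Proof of Theorem \ref{quant}]
The upper bound is part of \eqref{chain}.
If $\Gamma$ is $(v,\ve)$-tame, then Lemma \ref{local} and \eqref{renorm} give, for any potential,
\begin{align*}
  \lambda_{\am}(\pi)-\lambda_0(M_0)
  \le C_{v,\ve}\lambda_\vf(M_1)
  =C_{v,\ve}\big(\lambda_0(M_1)-\lambda_0(M_0)\big).
\end{align*}
The last assertion follows from Theorem \ref{groups}(2).
\end{proof}

For the rest of the article, $V=0$.

\begin{proof}[Proof of Corollary \ref{systole}]
The group $\pi_1(\Sigma)$ embeds discretely into $\mathrm O(2,1)\subseteq\GL_3(\C)$, and $\lambda_0(\Sigma)=0$.
By Theorem \ref{quant}, it is enough to show that $\Lambda(\Sigma)\le\lambda_0(\Omega)$ if $\pi_1(\Omega)$ has amenable image in $\pi_1(\Sigma)$.
Any test function on $\Omega$ is supported in a compact connected subsurface $P\subseteq\Omega$ with smooth boundary.
If $P$ lies in a disc, we are done.
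Otherwise, each contractible boundary circle of $P$ bounds a disc outside $P$.
Adding these discs, we obtain an incompressible subsurface whose fundamental group has the same amenable image.
This subsurface is not all of $\Sigma$, so it is a disc, an annulus, or a M\"obius band.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{exas}.2]
By Theorem \ref{quant}, it suffices to prove the following for an arbitrary normal covering of $M_0$:
we have $\lambda_{\am}(\pi)=0$ exactly if there are arbitrarily long strings with amenable image.
One direction is clear, since $\lambda_0$ of the interior of a string tends to zero as its length tends to infinity.

For the other direction, divide $M_0$ into isometric strings $P$ with non-amenable images.
Choose an immersed closed curve in the interior of $P$, in general position, whose image graph carries $\pi_1(P)$.
Thicken it to an immersion $c\colon S^1\times[0,1]\to P$ such that all curves $c_s=c(\cdot,s)$ have the same property.
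No $\pi$-amenable domain $\Omega$ contains the image of a curve $c_s$.
Hence any $f\in C^\infty_c(\Omega)$ has a zero on each $c_s$.
Integrating along these curves and then over $s$, we bound the integral of $f^2$ over the image of $c$ by $C\int_P|\nabla f|^2$.
That image has positive area, and so the Poincar\'e inequality on $P$ gives $\int_Pf^2\le C'\int_P|\nabla f|^2$.
The same constant works for all strings of the division.
Summing over them, we find $\lambda_{\am}(\pi)\ge1/C'$.
\end{proof}

\begin{proof}[Proof of the claim in Example \ref{exas}.3]
The Baumslag--Solitar group $\Gamma=\la a,t\mid ta^2t^{-1}=a^3\ra$ contains non-abelian free groups.
We exploit that it is not uniformly non-amenable, a fact due to Osin \cite{Os}.
Let $b_l=a^{6^{|l|}}$.
For $|i|\le|l|$, the conjugate $t^ib_lt^{-i}$ is a power of $a$.
For $i=\pm|l|$, the exponents are the coprime numbers $9^{|l|}$ and $4^{|l|}$.
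Hence $b_l$ and $t$ generate $\Gamma$.

Choose two disjoint simple closed geodesics in the interior of $P_0$ whose union does not separate $P_0$, and let $\alpha_l,\beta_l$ be their copies in $P_l$.
Cut $M_0$ along all of them, and take one copy of the result for each $\gamma\in\Gamma$.
Glue the copies so that crossing $\alpha_l$ leads from $\gamma$ to $\gamma t$ and crossing $\beta_l$ leads from $\gamma$ to $\gamma b_l$.
We obtain a normal covering $\pi\colon M_1\to M_0$ with group $\Gamma$, tiled by isometric pieces labelled by $(\gamma,l)\in\Gamma\times\Z$.
Each $\pi_1(P_l)$ maps onto $\Gamma$.
By the preceding proof, $\lambda_{\am}(\pi)>0$.

Let $A$ be the union of the tiles $(a^mt^i,l)$ with $0\le m<N$, $0\le i<j$, and $j\le l<2j$.
For these tiles, right multiplication by $b_l^{\pm1}$ fixes $i$ and changes $m$ by an amount which is bounded in terms of $j$.
If $N$ is large compared to $j$, then the proportion of tiles in $A$ with a neighbor outside $A$ is at most $5/j$.
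Cut off the characteristic function of $A$ in a collar of fixed width along $\partial A$.
The Rayleigh quotient of the resulting function is $O(1/j)$, and hence $\lambda_0(M_1)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
R.\,Alperin, P.\,Shalen,
Linear groups of finite cohomological dimension.
\emph{Invent. Math.} {\bf 66} (1982), 89--98.

\bibitem{AL}
G.\,Arzhantseva, I.\,Lysenok,
A lower bound on the growth of word hyperbolic groups.
\emph{J. London Math. Soc.} {\bf 73} (2006), 109--125.

\bibitem{BMM}
W.\,Ballmann, H.\,Matthiesen, S.\,Mondal,
On the analytic systole of Riemannian surfaces of finite type.
\emph{Geom. Funct. Anal.} {\bf 27} (2017), 1070--1105.

\bibitem{BMP1}
W.\,Ballmann, H.\,Matthiesen, P.\,Polymerakis,
On the bottom of spectra under coverings.
\emph{Math. Z.} {\bf 288} (2018), 1029--1036.

\bibitem{BMP2}
W.\,Ballmann, H.\,Matthiesen, P.\,Polymerakis,
\emph{Bottom of spectra and amenability of coverings.}
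arXiv:1803.07353.

\bibitem{BP}
W.\,Ballmann, P.\,Polymerakis,
\emph{Bottom of spectra and coverings.}
arXiv:1911.04371.

\bibitem{BG}
E.\,Breuillard, T.\,Gelander,
Uniform independence in linear groups.
\emph{Invent. Math.} {\bf 173} (2008), 225--263.

\bibitem{Br1}
R.\,Brooks,
The fundamental group and the spectrum of the Laplacian.
\emph{Comment. Math. Helv.} {\bf 56} (1981), 581--598.

\bibitem{Br2}
R.\,Brooks,
The bottom of the spectrum of a Riemannian covering.
\emph{J. Reine Angew. Math.} {\bf 357} (1985), 101--114.

\bibitem{CDV}
V.\,Chepoi, F.\,Dragan, Y.\,Vax\`es,
Core congestion is inherent in hyperbolic networks.
\emph{Proceedings of the 28th ACM--SIAM Symposium on Discrete Algorithms}, 2017.

\bibitem{CS}
A.\,Chernikov, P.\,Simon,
Definably amenable NIP groups.
\emph{J. Amer. Math. Soc.} {\bf 31} (2018), 609--641.

\bibitem{Fu}
H.\,Furstenberg,
A note on Borel's density theorem.
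\emph{Proc. Amer. Math. Soc.} {\bf 55} (1976), 209--212.

\bibitem{KR}
A.\,Kanel-Belov, L.\,H.\,Rowen,
\emph{Computational aspects of polynomial identities.}
A K Peters, 2005.

\bibitem{Ko}
M.\,Koubi,
Croissance uniforme dans les groupes hyperboliques.
\emph{Ann. Inst. Fourier} {\bf 48} (1998), 1441--1453.

\bibitem{LS}
X.\,Legaspi, M.\,Steenbock,
Uniform growth in small cancellation groups.
\emph{J. London Math. Soc.} {\bf 113} (2026), no. 4, e70526; arXiv:2405.14387.

\bibitem{Lo}
P.\,Loeb,
Conversion from nonstandard to standard measure spaces and applications in probability theory.
\emph{Trans. Amer. Math. Soc.} {\bf 211} (1975), 113--122.

\bibitem{Os}
D.\,Osin,
Weakly amenable groups.
\emph{Contemp. Math.} {\bf 298} (2002), 105--113.

\bibitem{Po1}
P.\,Polymerakis,
Coverings preserving the bottom of the spectrum.
\emph{J. Spectr. Theory} {\bf 12} (2022), 993--1022; arXiv:1811.07844.

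\bibitem{Po2}
P.\,Polymerakis,
\emph{Normal covering spaces with maximal bottom of spectrum.}
arXiv:2110.06070.

\bibitem{Ra}
M.\,S.\,Raghunathan,
\emph{Discrete subgroups of Lie groups.}
Springer, 1972.

\bibitem{RT}
T.\,Roblin, S.\,Tapie,
Exposants critiques et moyennabilit\'e.
\emph{G\'eom\'etrie ergodique}, 61--92, Monogr. Enseign. Math. 43, 2013.

\bibitem{Si}
P.\,Simon,
\emph{A guide to NIP theories.}
Lecture Notes in Logic 44, Cambridge University Press, 2015.

\bibitem{So}
A.\,Song,
\emph{Spherical volume and spherical Plateau problem.}
arXiv:2202.10636.

\bibitem{Su}
D.\,Sullivan,
Related aspects of positivity in Riemannian geometry.
\emph{J. Differential Geom.} {\bf 25} (1987), 327--351.

\bibitem{Ti}
J.\,Tits,
Free subgroups in linear groups.
\emph{J. Algebra} {\bf 20} (1972), 250--270.

\bibitem{VC}
V.\,N.\,Vapnik, A.\,Ya.\,Chervonenkis,
On the uniform convergence of relative frequencies of events to their probabilities.
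\emph{Theory Probab. Appl.} {\bf 16} (1971), 264--280.

\end{thebibliography}
\end{document}
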